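# A short proof of the cluster realisation of the ıquantum group of type AI

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song embedded the universal ıquantum group of type $\mathrm{AI}_n$ into the quantum cluster algebra of a Fock–Goncharov triangle glued to itself. We give a short proof of this theorem, including its central reduction, that is uniform in $n\ge1$. The image of each generator $B_i$ is a sum along a loop of the quiver. We cut the loop at the glued side and show that the two halves satisfy the $q$-boson relation. This one quadratic relation yields both the ıSerre relations and injectivity.

## 1. The theorem

Fix $n\ge1$. Put $N=n+1$, $\mathcal A=\mathbb Z[q^{\pm1/2}]$ and $\mathbb F=\mathbb Q(q^{1/2})$. Let $(a_{ij})$ be the Cartan matrix of $\mathfrak{sl}_N$. Congruences are modulo $N$. The bracket $[P]$ is $1$ if $P$ holds and $0$ otherwise.

**The algebra.** For a family $x=(x_1,\dots,x_n)$ and $i\ne j$, put
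$$S_{ij}(x)=\begin{cases}x_ix_j-x_jx_i,&a_{ij}=0,\\ x_i^2x_j-(q+q^{-1})x_ix_jx_i+x_jx_i^2,&a_{ij}=-1.\end{cases}$$
The universal ıquantum group $\widetilde{\mathrm U}^\imath$ is the algebra over $Z=\mathbb F[k_1^{\pm1},\dots,k_n^{\pm1}]$ with generators $B_1,\dots,B_n$ and relations
$$S_{ij}(B)=-a_{ij}(q-q^{-1})^2k_iB_j\qquad(i\ne j).\tag{1}$$
The ıquantum group is $\mathrm U^\imath=\widetilde{\mathrm U}^\imath/(k_1+1,\dots,k_n+1)$. These are the standard presentations [LW, Props. 6.2, 6.4], normalised as in [S].

**The quiver.** Take the integer points of the triangle $\Delta=\{(j,t):0\le t\le j\le N\}$. Join them by arrows with steps $(1,0)$, $(0,1)$ and $(-1,-1)$. Arrows along the boundary have weight $\frac12$, and the others have weight $1$. Delete the three corners and glue $(i,i)$ to $(N,N-i)$ for $1\le i\le n$, adding weights. The result is the quiver $\Sigma_n$. Its frozen vertices are $(1,0),\dots,(n,0)$.

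It helps to unroll the gluing. The glide reflection $g(j,t)=(j-t+N,N-t)$ permutes the three steps and sends $(i,i)$ to $(N,N-i)$. Its square is translation by $(N,0)$, and the triangles $g^m\Delta$ tile the strip $0\le t\le N$. So $\Sigma_n$ is the strip modulo $g$, with the orbit of $(0,0)$ deleted. In the strip, only the arrows along $t=0$ and $t=N$ have weight $\frac12$.

The lattice $\Lambda$ spanned by the vertices is therefore the lattice of integer functions on the strip with
$$\lambda_{j,t}=\lambda_{j+N,t}=\lambda_{j-t,N-t},\qquad \lambda_{0,0}=0.\tag{2}$$
The basis vector $e_{i,r}$ is the indicator function of the orbit of $(i,r)$:
$$(e_{i,r})_{j,t}=[j\equiv i][t=r]+[j-t\equiv i][t=N-r].\tag{3}$$
For $1\le i\le n$, the column $(i,0),(i,1),\dots,(i,N)$ is a loop in $\Sigma_n$. By (3), its vertices $(i,1),\dots,(i,n)$ are distinct and mutable, and the only glued vertex among them is $(i,i)$.

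In [S], the corners $A,B,C$ are $(N,N),(0,0),(N,0)$, and our vertex $(i,t)$ is called $X_{i,t}$.

**The cluster algebra.** Define a skew form on $\Lambda$ by letting $\langle e_u,e_v\rangle$ be the total weight of the arrows $u\to v$ minus that of the arrows $v\to u$. The quantum torus $T_{\mathcal A}$ has an $\mathcal A$-basis of normalised monomials $X^\lambda$, $\lambda\in\Lambda$, with
$$X^\lambda X^\mu=q^{-\langle\lambda,\mu\rangle}X^{\lambda+\mu}.$$
Put $X_v=X^{e_v}$ and $T=\mathbb F\otimes_{\mathcal A}T_{\mathcal A}$.

Mutation at a mutable vertex $v$ replaces $T_{\mathcal A}$ by $T^v=\theta_v(T_{\mathcal A})$, where $\theta_v$ is conjugation by the quantum dilogarithm of $X_v$ [FG]. Explicitly, with $m=\langle\lambda,e_v\rangle$,
$$\theta_v(X^\lambda)=\begin{cases}X^\lambda\prod_{r=1}^{m}(1+q^{2r-1}X_v),&m\ge0,\\ X^\lambda\prod_{r=1}^{-m}(1+q^{1-2r}X_v)^{-1},&m\le0.\end{cases}\tag{4}$$
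The new variables are $X_v^{-1}$ and $\theta_v(X^{e_u+\max(\langle e_v,e_u\rangle,0)e_v})$ for $u\neq v$. These agree with the formulas in [S, §2.1].

The algebra $\mathcal O=\mathcal O_q(\mathcal X_{|\Sigma_n|})$ consists of the elements of $T_{\mathcal A}$ that remain Laurent polynomials after every sequence of mutations. Put $\mathcal O_{\mathbb F}=\mathbb F\otimes_{\mathcal A}\mathcal O\subset T$.

For $1\le i\le n$ and $0\le t\le n$, set
$$p_{i,t}=e_{i,0}+\dots+e_{i,t},\qquad c_i=p_{i,0}+p_{i,n},$$
$$P_{i,t}=X^{p_{i,t}},\qquad C_i=X^{c_i},\qquad b_i=P_{i,0}+\dots+P_{i,n}.$$

> **Theorem.** The elements $C_i$ are central, and $B_i\mapsto b_i$, $k_i\mapsto-C_i$ defines an embedding of $\mathbb F$-algebras
> $$\iota:\widetilde{\mathrm U}^\imath\hookrightarrow\mathcal O_{\mathbb F}.$$
> For every ideal $I\subset Z$, the induced map $\widetilde{\mathrm U}^\imath/I\widetilde{\mathrm U}^\imath\to\mathcal O_{\mathbb F}/\iota(I)\mathcal O_{\mathbb F}$ is injective. In particular, $\mathrm U^\imath$ embeds in $\mathcal O_{\mathbb F}/(C_1-1,\dots,C_n-1)$.

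### Previous work

The cases $I=0$ and $I=(k_1+1,\dots,k_n+1)$ are Song's main theorem [S, Thm. 1.1, that is, Thm. 4.2 and Cor. 4.9]. His is the only proof I know of.

Chekhov and Shapiro [CS] had earlier derived the quantum reflection equation in these coordinates from $R$-matrix relations for transport matrices. Lu, Ruan and Zhang [LRZ] construct homomorphisms from split ıquantum groups to different quantum tori. Choi [C] starts from Song's embedding and determines its classical image for odd $n$.

### What is new

The contribution is the proof. Each of the three steps in [S] is replaced.

- **Laurent property.** Song computes mutations at five kinds of vertex and treats $n\le2$ separately. We use one inequality, valid for all $n$.
- **Relations.** Song expands the cubic relations into triple products of monomials and cancels them case by case. We check the quadratic relation (9), in which at most two terms survive.
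- **Injectivity.** Song builds a PBW basis of $\widetilde{\mathrm U}^\imath$ from the relative braid group action of Wang and Zhang, then computes leading terms. We deduce injectivity from the same relation (9), for all central reductions at once, with no braid group action or root vectors.

Everything we need about the skew form comes from one telescoping formula, (5). Song's further theorems on braid symmetries, the coproduct and integral forms are neither used nor reproved.

Several ideas have antecedents. The $q$-boson relation is Kashiwara's [K]. Kolb and Yakimov [KY] realised ıquantum generators as sums of creation and annihilation operators in a Heisenberg double. Sums along paths realise the Chevalley generators in [SS, GS]. The map $\phi$ in §5 is a Feigin homomorphism. Its injectivity is known from work of Iohara–Malikov and Joseph (see [B]), but we prove it here.

### Standard facts used

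We use two general results. Neither concerns ıquantum groups or this particular quiver.

**Fact A (one-step criterion).** For any seed, an element of $T_{\mathcal A}$ that lies in $T^v$ for every mutable vertex $v$ lies in $\mathcal O$.

This is [BZ, Thm. 5.1], transferred to $\mathcal X$-tori by adding frozen vertices as in [GS, Prop. 18.5]. Song's proof uses it too.

**Fact B.** Let $U^-=\mathbb F\langle f_1,\dots,f_n\rangle/(S_{ij}(f):i\ne j)$, with its weight grading by $\mathbb N^n$. There are linear operators $\partial_i$ on $U^-$ with
$$\partial_i1=0,\qquad\partial_i(f_ju)=\delta_{ij}u+q^{a_{ij}}f_j\partial_iu.$$
Only the scalars are killed by all the $\partial_i$.

See [L, 1.2.13, 1.2.15, 33.1.3]. The remark in §5 shows that the ordinary PBW theorem for $U^-$ can be used instead.

## 2. One formula for the skew form

**Lemma 1.** For $1\le j\le n$, $0\le t\le n$ and $\lambda\in\Lambda$,
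$$\langle p_{j,t},\lambda\rangle=\underbrace{\lambda_{j,t}+\lambda_{j,t+1}-\lambda_{j-1,t}-\lambda_{j+1,t+1}}_{R_t}-\tfrac12h,\qquad h=\sum_{i=1}^na_{ji}\lambda_{i,0}.\tag{5}$$
Moreover $\langle c_j,\lambda\rangle=0$, so $C_j$ is central.

*Proof.* Since $\lambda_{0,0}=\lambda_{N,0}=0$, we have $h=2\lambda_{j,0}-\lambda_{j-1,0}-\lambda_{j+1,0}$. Reading off the arrows in the strip gives
$$\langle e_{j,0},\lambda\rangle=\lambda_{j,1}-\lambda_{j+1,1}+\tfrac12(\lambda_{j+1,0}-\lambda_{j-1,0})=R_0-\tfrac12h,$$
and, for $1\le t\le n$,
$$\langle e_{j,t},\lambda\rangle=\lambda_{j+1,t}+\lambda_{j,t+1}+\lambda_{j-1,t-1}-\lambda_{j-1,t}-\lambda_{j,t-1}-\lambda_{j+1,t+1}=R_t-R_{t-1}.$$
Summing gives (5).

By (2), $R_n=\lambda_{j+1,1}+\lambda_{j,0}-\lambda_{j,1}-\lambda_{j+1,0}$. Hence $\langle c_j,\lambda\rangle=R_0+R_n-h=0$. ∎

## 3. The Laurent property

Let $v$ be a mutable vertex. The algebra $T^v$ contains $X_v$, so (4) shows that

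- (a) $X^\lambda\in T^v$ if $\langle\lambda,e_v\rangle\le0$;
- (b) $X^\lambda+X^{\lambda+e_v}\in T^v$ if $\langle\lambda,e_v\rangle\le1$.

In (b), the sum equals $\theta_v(X^\lambda)$ when the pairing is $1$. Otherwise (a) applies to both terms.

By (a) and Lemma 1, $C_j^{\pm1}\in T^v$. Taking $\lambda=e_v$ in (5), so that $h=0$, gives
$$\langle p_{j,t},e_v\rangle\le[v=(j,t)]+[v=(j,t+1)],$$
where equality of vertices is meant in $\Sigma_n$.

If $v$ is not on the $j$-th loop, then (a) applies to every term of $b_j$. Otherwise $v=(j,s)$ for a unique $s$, and $1\le s\le n$. Then (b) applies to $P_{j,s-1}+P_{j,s}$, and (a) applies to the other terms.

Thus $b_j\in T^v$ for every $v$. By Fact A, the elements $b_j$ and $C_j^{\pm1}$ lie in $\mathcal O$.

## 4. The relations

Cut each loop at its glued vertex:
$$b_i=F_i+G_i,\qquad F_i=\sum_{t=0}^{i-1}P_{i,t},\qquad G_i=\sum_{t=i}^nP_{i,t}.$$
Order the indices of the monomials by declaring $(j,t)\prec(i,s)$ when $(t-j,\,j)<(s-i,\,i)$ lexicographically. All terms of the $F$'s then precede all terms of the $G$'s.

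**Lemma 2.** Let $(j,t)\prec(i,s)$ and $d=j-i$. Then
$$\langle p_{j,t},p_{i,s}\rangle=\tfrac12a_{ij}+\eta,\qquad\eta=[s+t=n]\,\big([t=d-1]-[t=d]\big).\tag{6}$$

*Proof.* Apply (5) to $\lambda=p_{i,s}$. By (3),
$$\lambda_{k,u}=[k\equiv i][u\le s]+[k-u\equiv i][u\ge N-s].\tag{7}$$
In particular $h=a_{ij}$.

The first summand of (7) contributes to $R_t$ the amount
$$[i=j]\big([t\le s]+[t<s]\big)-[i=j-1][t\le s]-[i=j+1][t<s].$$
This equals $a_{ij}$, because the order forces $t<s$ when $i\in\{j,j+1\}$, and $t\le s$ when $i=j-1$.

The second summand contributes $[s+t=n][t\equiv d-1]$ to $\lambda_{j,t+1}-\lambda_{j-1,t}$. It contributes $-[s+t=n][t\equiv d]$ to $\lambda_{j,t}-\lambda_{j+1,t+1}$.

When $s+t=n$, the order gives $t-d\le s=n-t$. Together with $|d|<n$ and $t\geq 0$, this gives $|t-d|<n$. So both congruences can be replaced by equalities. ∎

Since $\eta\in\{0,\pm1\}$, formula (6) says that
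$$P_{i,s}P_{j,t}-q^{a_{ij}}P_{j,t}P_{i,s}=\eta\,q^{a_{ij}/2}(q-q^{-1})\,X^{p_{j,t}+p_{i,s}}.\tag{8}$$
If $\eta\ne0$, then $t\le d<j$ and $s=n-t\ge n-d\ge i$. So **the right side of (8) is nonzero only for a term of $F_j$ paired with a term of $G_i$.**

Now sum (8) over all terms of $F_j$ and $G_i$.

- If $d<0$, nothing survives.
- If $d=0$, only $(t,s)=(0,n)$ survives. It gives $(1-q^2)C_i$.
- If $d>0$, two terms survive, with opposite coefficients. Their exponents are $p_{j,d-1}+p_{i,N-d}$ and $p_{j,d}+p_{i,n-d}$. These are equal because $e_{j,d}=e_{i,N-d}$, so the terms cancel.

We have proved the **$q$-boson relation**
$$\boxed{\,G_iF_j=q^{a_{ij}}F_jG_i+\delta_{ij}(1-q^2)C_i.\,}\tag{9}$$

The next lemma is the only cubic computation in the proof.

**Lemma 3.** Let $x,y$ be families in an $\mathbb F$-algebra. Suppose that, for all $i,j$,
$$y_ix_j=q^{a_{ij}}x_jy_i+\delta_{ij}(1-q^2)z_i,$$
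where the $z_i$ are central. Then, for $i\ne j$,
$$S_{ij}(x+y)=S_{ij}(x)+S_{ij}(y)+a_{ij}(q-q^{-1})^2z_i(x_j+y_j).$$

*Proof.* This is clear if $a_{ij}=0$, so let $a_{ij}=-1$. Write $[a,b]_r=ab-rba$ and $S(a,b)=[a,[a,b]_{q^{-1}}]_q$. Then $S_{ij}(x)=S(x_i,x_j)$.

We have $[x_i+y_i,x_j]_{q^{-1}}=w$, where $w=x_ix_j-q^{-1}x_jx_i$. Moving $y_i$ through $w$ gives
$$y_iw=qwy_i+(1-q^{-2})(1-q^2)z_ix_j.$$
Hence
$$S(x_i+y_i,x_j)=S_{ij}(x)-(q-q^{-1})^2z_ix_j.$$
The hypothesis and the polynomial $S$ are unchanged when we swap $x$ with $y$ and $q$ with $q^{-1}$. So also
$$S(x_i+y_i,y_j)=S_{ij}(y)-(q-q^{-1})^2z_iy_j.$$
Add the two equations. ∎

First use Lemma 3 with $z=0$. Regard $P_{j,t}$ as the family with that entry in position $j$ and zeros elsewhere. Every Serre polynomial vanishes on such a family. Build $F$ by adding its terms one at a time, in increasing order. Since $\eta=0$ for any two of these terms, (8) shows that Lemma 3 applies at each step, with $x$ the sum so far and $y$ the new term. The same holds for $G$. Therefore
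$$S_{ij}(F)=S_{ij}(G)=0.\tag{10}$$

Next use Lemma 3 with $(x,y,z)=(F,G,C)$. By (9) and (10),
$$S_{ij}(b)=a_{ij}(q-q^{-1})^2C_ib_j.$$
This is (1) with $k_i=-C_i$. Together with §3, it shows that $\iota:\widetilde{\mathrm U}^\imath\to\mathcal O_{\mathbb F}$ is a well-defined homomorphism.

## 5. Injectivity

By (10), there is a homomorphism $\phi:U^-\to T$ with $\phi(f_i)=F_i$.

**Lemma 4.** The map $\phi$ is injective.

*Proof.* Grade $T$ by the exponents of the $n$ frozen variables. Then $\phi$ preserves weights, so its kernel is graded. For $u$ of weight $\nu$, relation (9) and induction on word length give
$$G_i\,\phi(u)-q^{\sum_ja_{ij}\nu_j}\phi(u)\,G_i=(1-q^2)\,C_i\,\phi(\partial_iu).$$
Since $(1-q^2)C_i$ is invertible, the kernel is stable under every $\partial_i$.

A nonzero homogeneous element of least degree in the kernel would therefore be killed by every $\partial_i$. By Fact B it would be a scalar, contradicting $\phi(1)=1$. ∎

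For a word $J=(j_1,\dots,j_m)$, write $x_J=x_{j_1}\cdots x_{j_m}$. Choose a set $\mathcal J$ of words such that the $f_J$, $J\in\mathcal J$, form a basis of $U^-$. The relations (1) are the relations of $U^-$ up to shorter words. By induction on length, the $B_J$ with $J\in\mathcal J$ span $\widetilde{\mathrm U}^\imath$ over $Z$.

Let $T_0\subset T$ be the quantum torus on the vertices other than the glued vertices $(i,i)$. The central monomial $C_i$ contains the variable at $(i,i)$ with exponent one, and no other glued variable. Hence
$$T=T_0\otimes\mathbb F[C_1^{\pm1},\dots,C_n^{\pm1}]=T_0\otimes Z,$$
where we identify $k_i$ with $-C_i$.

Grade $T_0$ by total degree in the frozen variables, and put $Z$ in degree $0$. Then $F_i\in T_0$ has degree $1$, and $C_i^{-1}G_i\in T_0$ has degree $-1$. Consequently
$$\iota(B_J)=F_J+(\text{terms of degree less than }|J|).$$

Let $I\subset Z$ be any ideal. Suppose that $\sum_{J\in\mathcal J}r_JB_J$, with $r_J\in Z/I$ not all zero, maps to zero in $T/IT=T_0\otimes(Z/I)$. Let $m$ be the greatest length of a word with $r_J\neq0$. The component of degree $m$ gives
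$$\sum_{|J|=m}F_J\otimes r_J=0.$$
This is impossible, because the $F_J$ are linearly independent by Lemma 4.

Thus $\widetilde{\mathrm U}^\imath/I\widetilde{\mathrm U}^\imath\to T/IT$ is injective. It factors through $\mathcal O_{\mathbb F}/\iota(I)\mathcal O_{\mathbb F}$, so the map to that algebra is injective too. The theorem is proved. ∎

**Remark (avoiding Fact B).** Lemma 4 also follows from the PBW dimension count for $U^-$, by applying Song's leading-term idea to the $F_i$ alone. Put $F_{a,a}=F_a$ and, for $a<b$,
$$F_{a,b}=\frac{q^{1/2}F_{a,b-1}F_b-q^{-1/2}F_bF_{a,b-1}}{q-q^{-1}}.$$
For terms of the $F$'s, (6) shows that $\langle p_{b-1,t},p_{b,s}\rangle$ is $-\frac12$ if $t<s$ and $\frac12$ otherwise. Terms from distinct non-adjacent loops commute. By induction,
$$F_{a,b}=\sum_{0\le t_a<\dots<t_b<b}X^{p_{a,t_a}+\dots+p_{b,t_b}}.$$
The unique term of least total degree has exponent $p_{a,0}+p_{a+1,1}+\dots+p_{b,b-a}$. These exponents are unitriangular in the independent vectors $p_{j,t}$, $t<j$. So the ordered monomials in the $F_{a,b}$ are linearly independent. By the PBW theorem, their number in weight $\nu$ is $\dim U^-_\nu$. Hence $\phi$ is injective.

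## References

[B] A. Berenstein, *Group-like elements in quantum groups, and Feigin's conjecture*, arXiv:q-alg/9605016.

[BZ] A. Berenstein, A. Zelevinsky, *Quantum cluster algebras*, Adv. Math. 195 (2005), 405–455.

[C] W. Choi, *Birational Weyl group action on the symplectic groupoid and cluster algebras*, arXiv:2601.18636.

[CS] L. Chekhov, M. Shapiro, *Darboux coordinates for symplectic groupoid and cluster algebras*, arXiv:2003.07499.

[FG] V. Fock, A. Goncharov, *Cluster ensembles, quantization and the dilogarithm*, Ann. Sci. Éc. Norm. Supér. 42 (2009), 865–930.

[GS] A. Goncharov, L. Shen, *Quantum geometry of moduli spaces of local systems and representation theory*, arXiv:1904.10491 (numbering as cited in [S]).

[K] M. Kashiwara, *On crystal bases of the $q$-analogue of universal enveloping algebras*, Duke Math. J. 63 (1991), 465–516.

[KY] S. Kolb, M. Yakimov, *Symmetric pairs for Nichols algebras of diagonal type via star products*, Adv. Math. 365 (2020), 107042.

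[L] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.

[LRZ] M. Lu, S. Ruan, H. Zhang, *Analogue of Feigin's map on ıquantum group of split type*, arXiv:2502.09430.

[LW] M. Lu, W. Wang, *Hall algebras and quantum symmetric pairs I: foundations*, Proc. Lond. Math. Soc. 124 (2022), 1–82.

[S] J. Song, *Cluster realisations of ıquantum groups of type AI*, arXiv:2311.03786.

[SS] G. Schrader, A. Shapiro, *A cluster realization of $U_q(\mathfrak{sl}_n)$ from quantum character varieties*, Invent. Math. 216 (2019), 799–846.
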